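# A short elementary proof of Dinh's theorem on polynomials with a common pull-back measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh classified the pairs of complex polynomials that have the same normalized pull-back of a compactly supported probability measure. His proof rests on the Fatou–Julia classification of commuting polynomials, and Pakovich's later approach rests on Ritt's second theorem. We give a short, self-contained proof that uses no classification theorem. Its main step is a count of critical values.

## 1. Introduction

For a nonconstant polynomial $f$ and a compactly supported measure $\mu$ on $\mathbb C$, define $f^*\mu$ by
$$\int\psi\,d(f^*\mu)=\int\sum_{f(\zeta)=w}\psi(\zeta)\,d\mu(w).$$
Sums and products over fibres always count multiplicities. Let $T_r$ be the Chebyshev polynomial, defined by $T_r(\cos x)=\cos rx$.

**Theorem** (Dinh [D1, Théorème 1]). *Let $\mu$ be a probability measure with compact support in $\mathbb C$. Let $f,g$ be polynomials of degrees $d,d'\ge1$ such that*
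$$d^{-1}f^*\mu=d'^{-1}g^*\mu .$$
*Write $d=nq$ and $d'=mq$, where $q=\gcd(d,d')$. Then there are polynomials $Q,f_0,g_0$ with $\deg Q=q$, $f=f_0\circ Q$ and $g=g_0\circ Q$, such that one of the following holds:*

1. *$f_0=\mathrm{id}$ or $g_0=\mathrm{id}$;*
2. *$n,m>1$, and $f_0=z^n$, $g_0=z^m$ in a suitable affine coordinate;*
3. *$n,m>1$, and $f_0=T_n$, $g_0=\pm T_m$ in a suitable affine coordinate.*

Dinh allows $g_0=az^m$ in case 2 and $f_0=\pm T_n$ in case 3. These constants can be absorbed into $Q$ and the coordinate, so the two statements are equivalent.

### Previous results

Ostrovskii, Pakovitch and Zaidenberg [OPZ] solved the related equation $f^{-1}(K)=g^{-1}(K)$, with $K$ compact, for polynomials of equal degree.

Dinh [D1] proves the theorem by studying an invariant algebraic set of a polynomial endomorphism in several variables. He identifies its periodic points using the Fatou–Julia classification of commuting polynomials. In [D2] he treats all infinite compact sets $K$, using the dynamics of correspondences.

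The simplest earlier route known to me is Pakovich's [P1]. He solves the more general equation $f^{-1}(K_1)=g^{-1}(K_2)$. His results give the theorem when applied to the support of $\mu$ or to sublevel sets of its potential. The argument uses polynomials of least deviation, Engstrom's theorem on common composition factors [E], and Ritt's second theorem [R]. Ritt's theorem is applied at every level of an infinite chain of compact sets. A geometric analysis of circles and ellipses follows, with a separate case for degree 2.

Ritt's second theorem is itself a substantial classification of ramification data; see [ZM, Appendix] for a streamlined proof. A short proof for compact sets when one degree divides the other, which corresponds to case 1, is in [P3, Theorem 3.2].

### What is new

The contribution of this paper is the proof. It uses none of the theorems of Fatou–Julia, Ritt, Engstrom or Lüroth, and no genus formula or approximation theory. Apart from Laurent series and continuity of roots, it needs only the fact that $[\mathbb C(z):\mathbb C(u)]=\deg u$ for a nonconstant polynomial $u$. Two steps make this possible.

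- The classification theorems are replaced by the inequality $n(s_j-2)\le s_{j-1}-2$ for certain numbers $s_j$ of critical values (Lemma 3). It comes from one divisibility between polynomials, and it leads to a single differential equation covering cases 2 and 3.
- The common factor $Q$ is not extracted in advance. It appears at the end, from an explicit formula (Lemma 4).

Several ideas are borrowed. The coordinate at infinity adapted to the potential is in [D1], and an infinite chain of pairs of polynomials occurs in both [D1] and [P1]. Faber polynomials play the role here that polynomials of least deviation play in [P1]. Lemma 2 is a weak form of the standard description of ramification in a fibre product (Abhyankar's lemma), and we prove it directly. The count in Lemma 3 is an elementary relative of the orbifold inequalities used by Pakovich; see [P2, §2].

## 2. Proof of the theorem

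A *chart* is a Laurent series
$$h(t)=c_1t+c_0+c_{-1}t^{-1}+\cdots,\qquad c_1\neq0,$$
that converges for large $|t|$. The compositional inverse of a chart is a chart. Identities involving charts are understood near $\infty$. We call $h$ *standard* if it contains only the powers $t$, $1$ and $t^{-1}$.

The *Faber polynomial* $F_r$ of $h$ is the polynomial part of $(h^{-1}(z))^r$. It has degree $r$ and satisfies
$$F_r(h(t))=t^r+O(1/t).$$
This property determines $F_r$, because a polynomial tending to $0$ at $\infty$ is zero.

We use the following fact twice.

> **(F)** If $u,v$ are nonconstant polynomials of coprime degrees, then $z=R(u(z),v(z))$ for some rational function $R$.

Indeed, $[\mathbb C(z):\mathbb C(u,v)]$ divides both $\deg u$ and $\deg v$, so it equals $1$.

### Step 1. From the measure to a functional equation

Put $\nu=d^{-1}f^*\mu=d'^{-1}g^*\mu$. Define the chart
$$\phi_\mu(z)=z\exp\int\log(1-w/z)\,d\mu(w),$$
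and define $\phi_\nu$ in the same way. Let $a,b$ be the leading coefficients of $f,g$. For large $|z|$ and all $w\in\operatorname{supp}\mu$, the factorization $f(z)-w=a\prod_{f(\zeta)=w}(z-\zeta)$ gives
$$\log\frac{f(z)}{az^d}+\log\Bigl(1-\frac w{f(z)}\Bigr)=\sum_{f(\zeta)=w}\log\Bigl(1-\frac\zeta z\Bigr).$$
All these logarithms are principal values at points near $1$. Integrating against $\mu$ and exponentiating, we get $\phi_\mu(f(z))=a\,\phi_\nu(z)^d$. Likewise $\phi_\mu(g(z))=b\,\phi_\nu(z)^{d'}$. With $h=\phi_\mu^{-1}$ and $k=\phi_\nu^{-1}$, this reads
$$f(k(t))=h(at^{nq}),\qquad g(k(t))=h(bt^{mq}).\tag{1}$$

Let $F_r$ be the Faber polynomials of $h$. Any relation of the form (1) implies
$$a^{-m}F_m\circ f=b^{-n}F_n\circ g,\tag{2}$$
because both sides are polynomials whose value at $k(t)$ is $t^{nmq}+O(1/t)$.

If $m=1$, then $F_m$ is affine, so (2) shows that $f$ is a polynomial in $g$. This is case 1 of the theorem, with $Q=g$. The case $n=1$ is symmetric.

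**From now on, $n,m\ge2$ are fixed coprime integers.** Since $n\ne m$, there is $\kappa\ne0$ with $a\kappa^{nq}=b\kappa^{mq}$. Replacing $k(t)$ by $k(\kappa t)$ and $h(t)$ by $h(a\kappa^{nq}t)$, we may take $a=b=1$ in (1).

For any charts $k,h$ and any integer $q\ge1$, write $k\xrightarrow{q}h$ if there are polynomials $f,g$ with
$$f(k(t))=h(t^{nq}),\qquad g(k(t))=h(t^{mq}).\tag{3}$$
Their degrees are necessarily $nq$ and $mq$. It remains to solve (3).

### Step 2. Extending a solution to an infinite chain

**Lemma 1.** *If $k\xrightarrow{q}h$, then the Faber polynomials of $h$ satisfy*
$$F_m(h(t^n))=F_n(h(t^m)),\tag{4}$$
*and $h\xrightarrow{1}h^+$ for some chart $h^+$.*

*Proof.* Evaluate (2), with $a=b=1$, at $k(t)$, and replace $t^q$ by $t$. This gives (4).

The Laurent series in (4) starts with $t^{nm}$. Its exponents are divisible by both $n$ and $m$, hence by $nm$. So it equals $h^+(t^{nm})$ for a chart $h^+$. Therefore $F_n(h(t))=h^+(t^n)$ and $F_m(h(t))=h^+(t^m)$. ∎

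### Step 3. Counting critical values

All critical points and critical values below are finite ones.

**Lemma 2.** *Let $A,B,u,v$ be nonconstant polynomials with $A\circ u=B\circ v$. Suppose that $\deg A=\deg v$ and that this number is coprime to $\deg u$. If $B(y)$ is a critical value of $A$, then either $B'(y)=0$ or $y$ is a critical value of $v$.*

*Proof.* For all but finitely many $Y\in\mathbb C$, the fibre $v^{-1}(Y)$ has $\deg A$ distinct points, and by (F) the map $u$ is injective on it. Their images under $u$ are roots of $A(X)-B(Y)$. Hence
$$A(X)-B(Y)=c\prod_{v(z)=Y}\bigl(X-u(z)\bigr),$$
where $c$ is the leading coefficient of $A$. By continuity this holds for every $Y$.

Now choose $x$ with $A(x)=B(y)$ and $A'(x)=0$. The product formula gives a point $z$ with $u(z)=x$ and $v(z)=y$. By the chain rule, $B'(y)v'(z)=A'(x)u'(z)=0$. ∎

**Lemma 3.** *In an infinite chain $h_0\xrightarrow{1}h_1\xrightarrow{1}h_2\xrightarrow{1}\cdots$, the chart $h_j$ is standard for all large $j$.*

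*Proof.* For $j\ge1$ let $f_j,g_j$ be the polynomials, of degrees $n,m$, with
$$f_j(h_{j-1}(t))=h_j(t^n),\qquad g_j(h_{j-1}(t))=h_j(t^m).$$
For $j\ge2$ put $G_j=g_j\circ g_{j-1}$. Let $\Delta_j$ be the monic polynomial with a simple root at each critical value of $G_j$ and no other roots. Put $s_j=\deg\Delta_j\ge1$. For $j\ge3$ we have
$$G_j\circ f_{j-2}=f_j\circ G_{j-1},$$
since both sides send $h_{j-3}(t)$ to $h_j(t^{nm^2})$. Lemma 2 applies to this identity, because $\gcd(m^2,n)=1$.

Let $y$ be a root of $\Delta_j\circ f_j$ of multiplicity $\ell$. Then $\ell$ is the local degree of $f_j$ at $y$. If $\ell=1$, Lemma 2 shows that $y$ is a root of $\Delta_{j-1}$. If $\ell\ge2$, then $y$ is a root of $(f_j')^2$ of multiplicity $2\ell-2\ge\ell$. Thus
$$\Delta_j\circ f_j\quad\text{divides}\quad\Delta_{j-1}\cdot(f_j')^2.\tag{5}$$
Comparing degrees gives
$$n(s_j-2)\le s_{j-1}-2 .$$
Since $n\ge2$, the positive integers $s_j$ never increase, and they decrease strictly while they exceed $2$. So they are eventually all equal to $2$ or eventually all equal to $1$. Below, $j$ is large.

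*Suppose $s_j=2$ eventually.* The two polynomials in (5) then have the same degree. Comparing leading coefficients gives
$$n^2\,(\Delta_j\circ f_j)=\Delta_{j-1}\cdot(f_j')^2 .$$
In this case put $(e,p_j,\sigma_j)=(n,f_j,\Delta_j)$.

*Suppose $s_j=1$ eventually,* and write $\Delta_j(z)=z-c_j$. All $m^2-1$ critical points of $G_j$, counted with multiplicity, lie over $c_j$. So $G_j^{-1}(c_j)$ is a single point. Hence $g_j^{-1}(c_j)$ is a single point $y$, and $g_{j-1}^{-1}(y)$ is also a single point. As $m\ge2$, the point $y$ is a critical value of $g_{j-1}$, and therefore of $G_{j-1}$. Thus $y=c_{j-1}$, and $g_j(z)-c_j$ is a constant multiple of $(z-c_{j-1})^m$. It follows that
$$m\,(\Delta_j\circ g_j)=\Delta_{j-1}\cdot g_j' .$$
In this case put $(e,p_j,\sigma_j)=(m,g_j,(z-c_j)^2)$.

In both cases $e\ge2$, each $\sigma_j$ is a monic quadratic, and
$$e^2\,(\sigma_j\circ p_j)=\sigma_{j-1}\cdot(p_j')^2,\qquad p_j(h_{j-1}(t))=h_j(t^e).\tag{6}$$
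Let $\theta=t\,\frac{d}{dt}$ and put
$$w_j=\frac{(\theta h_j)^2}{\sigma_j\circ h_j}=1+O(1/t).$$
Applying $\theta$ to the second identity in (6) gives
$$p_j'(h_{j-1}(t))\,(\theta h_{j-1})(t)=e\,(\theta h_j)(t^e).$$
Squaring this and using the first identity, we obtain $w_{j-1}(t)=w_j(t^e)$. Hence, for every $i\ge1$,
$$w_j(t)=w_{j+i}\bigl(t^{e^i}\bigr)=1+O\bigl(t^{-e^i}\bigr).$$
So $w_j=1$, that is, $(\theta h_j)^2=\sigma_j(h_j)$. Differentiating once more gives
$$\theta^2h_j=\tfrac12\sigma_j'(h_j)=h_j+\text{const}.$$
Since $\theta^2t^r=r^2t^r$, only the powers $t$, $1$ and $t^{-1}$ can occur in $h_j$. ∎

### Step 4. Returning along the chain

For $\gamma\in\mathbb C$, the Dickson polynomial $D_{r,\gamma}$ satisfies $D_{r,\gamma}(t+\gamma/t)=t^r+\gamma^r/t^r$. Explicitly,
$$D_{r,0}(z)=z^r,\qquad D_{r,\lambda^2}(z)=2\lambda^r\,T_r\Bigl(\frac z{2\lambda}\Bigr)\quad(\lambda\ne0).\tag{7}$$

**Lemma 4.** *Suppose that (3) holds and that $h$ is standard. Then there are a polynomial $L$ of degree $1$, a polynomial $Q$ of degree $q$, and a number $\gamma$ with $\gamma^n=\gamma^m$, such that*
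$$f=L\circ D_{n,\gamma}\circ Q,\qquad g=L\circ D_{m,\gamma}\circ Q.\tag{8}$$
*If $q=1$, then $k$ is standard too.*

*Proof.* Write $h(t)=L(t+\rho/t)$ with $\deg L=1$ and $\rho\in\mathbb C$. The Faber polynomials of $h$ are $D_{r,\rho}\circ L^{-1}$, so (4) says that $\rho^m=\rho^n$.

There is therefore a number $\gamma$ with $\gamma^n=\gamma^m=\rho$. If $\rho=0$, take $\gamma=0$. Otherwise take $\gamma=\rho^{\alpha+\beta}$, where $\alpha,\beta$ are integers with $\alpha n+\beta m=1$.

Define a function $Q$ near $\infty$ by
$$Q(k(t))=t^q+\gamma t^{-q}.$$
By (3), the identities (8) hold near $\infty$. Apply (F) to $L\circ D_{n,\gamma}$ and $L\circ D_{m,\gamma}$, and substitute the nonconstant function $Q$ for $z$. This gives $Q=R(f,g)$. So $Q$ is rational and (8) holds everywhere.

A finite pole of $Q$ would be a pole of $f$. Hence $Q$ is a polynomial, and its growth at $\infty$ shows that $\deg Q=q$. If $q=1$, then $k(t)=Q^{-1}(t+\gamma/t)$ is standard. ∎

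### Conclusion

Step 1 and Lemma 1 give an infinite chain
$$k\xrightarrow{q}h_0\xrightarrow{1}h_1\xrightarrow{1}h_2\xrightarrow{1}\cdots,$$
whose first arrow is realized by the given $f$ and $g$. By Lemma 3, some $h_j$ is standard. By Lemma 4 with $q=1$, so are $h_{j-1},\dots,h_0$. Lemma 4 applied to the first arrow now gives (8).

If $\gamma=0$, then (8) reads
$$f=L\circ z^n\circ Q,\qquad g=L\circ z^m\circ Q .$$
If $\gamma=\lambda^2\ne0$, then $\lambda^m=\pm\lambda^n$. Replacing $L(z)$ by $L(2\lambda^nz)$ and $Q$ by $Q/(2\lambda)$, we get from (7)
$$f=L\circ T_n\circ Q,\qquad g=L\circ(\pm T_m)\circ Q .$$
In either case, take $L\circ Q$ as the common right factor and $L^{-1}$ as the affine coordinate. This gives case 2 or case 3 respectively, and the theorem is proved. ∎

**Remark.** Positivity of $\mu$ was never used, and $\phi_\nu$ depends only on the moments $\int z^r\,d\nu$. So the same proof works for any compactly supported complex measure with $\mu(\mathbb C)=1$. It also suffices that $d^{-1}f^*\mu$ and $d'^{-1}g^*\mu$ agree on polynomials in $z$.

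## 3. Uniqueness sets

For completeness we deduce Dinh's main application. A compact set $E\subset\mathbb C$ is a *uniqueness set* if $f^{-1}(E)=g^{-1}(E)$ implies $f=g$ for all nonconstant polynomials $f,g$.

**Corollary** ([D1, Corollaire 1]). *A compact set $E$ of positive logarithmic capacity is a uniqueness set if and only if $P^{-1}(E)\ne E$ for every polynomial $P\ne\mathrm{id}$.*

*Proof.* The condition is clearly necessary. Conversely, suppose that $f^{-1}(E)=g^{-1}(E)$ with $f\neq g$. We find a polynomial $P\ne\mathrm{id}$ with $P^{-1}(E)=E$.

Let $\mu$ be the equilibrium measure of $E$. Let $U$ be the Green function of the unbounded component of $\mathbb C\setminus E$, with pole at $\infty$. The corresponding Green function for $f^{-1}(E)$ is $d^{-1}U\circ f$, so the equilibrium measure of $f^{-1}(E)$ is $d^{-1}f^*\mu$. The same holds for $g$, so the theorem applies. Since $Q$ is surjective, $f_0^{-1}(E)=g_0^{-1}(E)$. Call this set $E'$.

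In case 1, exactly one of $f_0,g_0$ is the identity. Take $P$ to be the other.

In case 2, work in the given coordinate and put $\omega=e^{2\pi i/n}$. Then $\omega E'=E'$, so $E=g_0(E')$ satisfies $\omega^mE=E$. Since $\omega^m\neq1$, we can take $P(z)=\omega^mz$.

In case 3, work in the given coordinate and put $S=\{x\in\mathbb C:\cos x\in E\}$. This set is closed, nonempty and $2\pi$-periodic, and its imaginary parts are bounded. For a fixed $\varepsilon\in\{0,\pi\}$, we have $nx\in S$ if and only if $mx+\varepsilon\in S$. So $S$ is invariant under the map $x\mapsto(m/n)x+\varepsilon$ and its inverse. Since $m\ne n$, it follows that $S\subset\mathbb R$. It also follows that $S$ has the periods $2\pi(m/n)^r$ for all $r\in\mathbb Z$, which can be arbitrarily small. Hence $S=\mathbb R$ and $E=[-1,1]$. Take $P(z)=-z$. ∎
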